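\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\s{\sigma}
\def\g{\gamma}
\def\vp{\varphi}
\def\cB{\mathcal B}
\def\cK{\mathcal K}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{assuma}{Assumption A}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title[Strong converse inequalities for sampling operators]
{Strong converse inequalities for sampling operators without the error at the nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study converse estimates for linear sampling operators $G_\s$ in Banach lattices $X$. The known estimates of the semi-discrete modulus of smoothness either require a lower Marcinkiewicz--Zygmund inequality or contain the error at the sampling nodes. For operators of convolution type we remove both restrictions: the modulus is bounded by finitely many errors $\|f-G_{q\s}f\|_X$, $q=1,\dots,M$, and the kernel need not be band-limited. This characterizes all rates of convergence, including the saturation rate. For band-limited kernels, the least possible $M$ is doubly exponential in the oversampling ratio. For arbitrary quasi-uniform nodes and arbitrary kernels, we give a necessary and sufficient condition for the two-sided estimate that includes the error at the nodes.
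\end{abstract}

\maketitle

\section{Introduction}

A strong converse inequality bounds the smoothness of a function by the error of an approximation process at one or several scales; see Ditzian and Ivanov~\cite{DI}. For a sampling operator
\[
G_\s f=\sum_k f(x_k)\vp_{k,\s},\qquad \frac{\g}{\s}\le x_{k+1}-x_k\le\frac{\g'}{\s},
\]
and an integral norm, the measure of smoothness has to take account of the individual values $f(x_k)$. Such measures were introduced in $L_p$ by Kolomoitsev and Lomako~\cite{KL} (see also~\cite{K25}), and in Banach lattices $X$ on $\T$ and $\R$ by Kolomoitsev~\cite{K}. Let $A_h$ and $\dot A_h$ be the centered and one-sided Steklov averages, and let $\|f\|_{X_\s}$ be the $X$-norm of the step function formed by the samples of $f$. For fixed $r,s\in\N$ with $2r\ge s$, the \emph{semi-discrete modulus} is
\[
\Omega(f,\s):=\|(I-\dot A_h)^sf\|_X+\|(I-A_h)^rf\|_{X_\s},\qquad h=\g/\s .
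\]

We recall the results of~\cite{K}, keeping its labels for the hypotheses. Here $\cB_X^\s$ is the set of functions in $X$ with spectrum in $[-\s,\s]$.
\begin{align}
\|G_\s f\|_X&\le K_1\|f\|_{X_\s},\tag{$A_1$}\label{a1}\\
\|G_\s f\|_X&\ge K_2\|f\|_{X_\s},\tag{$A_2$}\label{a2}\\
\|g-G_\s g\|_X&\le K_3\s^{-s}\|g^{(s)}\|_X,\qquad g\in\cB_X^\s,\tag{$A_3$}\label{a3}\\
\|g-G_\s g\|_X&\ge K_4\s^{-s}\|g^{(s)}\|_X,\qquad g\in\cB_X^\s.\tag{$A_4$}\label{a4}
\end{align}
Conditions \eqref{a1} and \eqref{a3} give the direct estimate $\|f-G_\s f\|_X\le C\Omega(f,\s)$. If \eqref{a4} also holds and $G_\s$ takes values in $\cB_X^\s$, then \cite[Theorems~3.3 and~4.3]{K}
\begin{equation}\label{old}
\Omega(f,\s)\asymp\|f-G_\s f\|_X+\|f-G_\s f\|_{X_\s}.
\end{equation}
The error in $X$ by itself is characterized in~\cite{K} for interpolating operators and for operators satisfying \eqref{a2}. In these cases, under a Bernstein inequality for the range,
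\begin{equation}\label{rate}
\|f-G_\s f\|_X=\mathcal O(\s^{-\alpha})\iff\Omega(f,\s)=\mathcal O(\s^{-\alpha}),\qquad 0<\alpha<s.
\end{equation}
The later paper~\cite{ACK} on algebraic interpolation likewise assumes a two-sided Marcinkiewicz--Zygmund inequality. The strong converse inequalities in~\cite{ACK,K26} concern Kantorovich-type operators, which do not use point values. In the uniform norm, where the error of a continuous function at the nodes causes no difficulty, Acar and Draganov~\cite{AD} proved a two-term strong converse inequality.

Condition \eqref{a2} fails for the Fej\'er and Bochner--Riesz sampling operators, since they annihilate rapidly oscillating data. It is therefore not clear whether the errors $\|f-G_\s f\|_X$ of such operators control the values of $f$ at the nodes at all. Our aim is to show that they do. We consider operators of \emph{convolution type},
\[
G_\s f(x)=\sum_{k\in\Z}f(kh)\phi^\s(x-kh),\qquad h=\g/\s,
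\]
defined for a set of parameters $\s$ that is closed under multiplication by positive integers. Assuming only \eqref{a3}, we prove in Theorem~\ref{thMZ} that
\begin{equation}\label{MZ}
\|f\|_{X_\s}\le C\sum_{q=1}^{N}\|G_{q\s}f\|_X ,
\end{equation}
however narrow the spectrum of the kernel is, and with no regularity of $f$. Our main result, Theorem~\ref{thmain}, is the inequality
\begin{equation}\label{new}
\Omega(f,\s)\le C\sum_{q=1}^{M}\|f-G_{q\s}f\|_X .
\end{equation}
It holds for every operator of convolution type satisfying the hypotheses of~\eqref{old}, and band-limitedness may be replaced by a mild smoothness condition. Consequently,
\begin{equation}\label{sup}
\sup_{\tau\ge\s}\|f-G_\tau f\|_X\asymp\sup_{\tau\ge\s}\Omega(f,\tau),
\end{equation}
so \eqref{rate} holds without \eqref{a2} and also for $\alpha=s$. We are not aware of earlier versions of \eqref{MZ}--\eqref{sup} in this generality, even for $X=L_p$, $1\le p<\infty$.

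The form of \eqref{new} is forced in three respects.
\begin{itemize}
\item No sampling operator satisfies \eqref{new} with $M=1$.
\item For band-limited kernels on $\R$, with the other constants fixed, the least possible $M$ satisfies $\log\log M\asymp1/\g$ as $\g\to0$. At least $e^{c/\g}$ terms of the sum are needed.
\item The inequality does not extend to general families of nodes. It already fails on $\T$ if only grids with an odd number of nodes are used.
\end{itemize}
For general nodes we instead determine exactly when \eqref{old} holds, with no assumption on the range of $G_\s$ (Theorem~\ref{thgen}).

The main new ingredient is Lemma~\ref{lemar}, which recovers the values of a function on a grid from the low frequencies of its samples on finitely many finer grids. In contrast to sampling theorems on unions of lattices, such as~\cite{BF}, it imposes no condition on the function.

Section~2 collects the auxiliary results. Section~3 deals with arbitrary nodes. Section~4 treats operators of convolution type and ends with the sharpness statements and examples. Constants $c,C$, and those implicit in $\asymp$, never depend on the function or on $\s$.

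\section{Notation and auxiliary results}

\subsection{Banach lattices}
As in~\cite{K}, $X$ is a Banach lattice of measurable functions on $\R$ or $\T$ with the Fatou property, such that the indicator of each set of finite measure belongs to $X$ and defines a bounded functional on $X$. Functions are defined at every point, although $\|\cdot\|_X$ ignores null sets. Functions on $\T$ are viewed as $2\pi$-periodic functions on $\R$, and all convolutions are taken over $\R$. We put
\[
A_hf(x)=\frac1h\int_{x-h/2}^{x+h/2}f(t)\,dt,\qquad \dot A_hf(x)=A_hf(x+h/2).
\]
The following condition is in force in all our statements.

\begin{assuma}
$\sup_{h>0}\|A_h\|_{X\to X}<\infty$.
\end{assuma}

It implies $\int_{-R}^R|f|\le CR\|f\|_X$ for $R\ge1$, so $X\subset\mathcal S'$. We write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$ and call $\operatorname{supp}\widehat f$ the spectrum of $f$. Elements of $\cB_X^\tau$ are taken to be continuous, and $E_\tau(f)_X$ is the distance in $X$ from $f$ to $\cB_X^\tau$. The space $X^s$ consists of all $g\in X$ with $g^{(s-1)}$ locally absolutely continuous and $g^{(s)}\in X$.

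Let $\mathcal R$ be the class of bounded even integrable functions that are non-increasing on $[0,\infty)$. For a function $\psi$ on $\R$, set $\psi_\tau(x)=\tau\psi(\tau x)$. Each $\psi\in\mathcal R$ is a positive mixture of Steklov kernels, whence (see~\cite{V})
\begin{equation}\label{conv}
\|\psi_\tau*|f|\|_X\le C_X\|\psi\|_{L_1}\|f\|_X,\qquad \psi\in\mathcal R,\quad\tau>0 .
\end{equation}
Fix $v\in\mathcal S$ such that $\widehat v$ is even, nonnegative, supported in $(-2,2)$, and equal to $1$ near $[-1,1]$. Put $V_\tau f=v_\tau*f$. Since $V_\tau$ is the identity on $\cB_X^\tau$, \eqref{conv} gives the Bernstein inequality
\begin{equation}\label{ber}
\|g^{(s)}\|_X\le C_{X,s}\tau^s\|g\|_X,\qquad g\in\cB_X^\tau .
\end{equation}

\subsection{Marcinkiewicz--Zygmund-type inequalities}
The parameter $\s$ runs through a set $\Sigma\subset(0,\infty)$. For each $\s$ we are given nodes $x_k=x_{k,\s}$, $k\in\Z$, with $\g/\s\le x_{k+1}-x_k\le\g'/\s$. On $\T$ they form a $2\pi$-periodic set. We always write $h=\g/\s$, and define
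\[
f^\#=\sum_k|f(x_k)|\chi_{[x_k,x_{k+1})},\quad\|f\|_{X_\s}=\|f^\#\|_X,\quad X_\s=\{f\in X:f^\#\in X\}.
\]

\begin{lemma}\label{lemmz}
Let $\psi\in\mathcal R$ and $\lambda>0$. Then:
\begin{itemize}
\item[(i)] $\|\psi_\s*|f|\|_{X_\s}\le C\|f\|_X$;
\item[(ii)] $F=\sum_k|f(x_k)|\psi(\s(\cdot-x_k))$ satisfies $\|F\|_X+\|F\|_{X_\s}\le C\|f\|_{X_\s}$;
\item[(iii)] $\|g\|_{X_\s}\le C_\lambda\|g\|_X$ for $g\in\cB_X^{\lambda\s}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\widetilde\psi(t)=\psi((|t|-2\g')_+)$ belongs to $\mathcal R$. If $|x-x'|\le\g'/\s$, then
\[
(\psi_\s*|f|)(x)\le(\widetilde\psi_\s*|f|)(x'),\qquad F(x)\le\g^{-1}(\widetilde\psi_\s*f^\#)(x').
\]
Thus (i) and (ii) follow from \eqref{conv}. For (iii), apply (i) to $g=V_{\lambda\s}g$.
\end{proof}

\subsection{Moduli of smoothness and $K$-functionals}
We use the $K$-functional of~\cite{KL,K},
\[
\cK(f,\s):=\inf_{g\in X^s}\big(\|f-g\|_X+\|f-g\|_{X_\s}+\s^{-s}\|g^{(s)}\|_X\big),
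\]
and the following theorem of Vinogradov~\cite{V} (see also \cite[Lemmas~2.5--2.7]{K}):
\begin{equation}\label{vin}
\inf_{g\in X^s}\big(\|f-g\|_X+h^s\|g^{(s)}\|_X\big)\asymp\|(I-\dot A_h)^sf\|_X,\qquad f\in X.
\end{equation}
On $\T$, the equivalence in the next lemma is \cite[Theorem~3.4]{K}. We include a proof that covers both settings.

\begin{lemma}\label{lemK}
We have $X^s\subset X_\s$ and
\begin{equation}\label{jack}
\|g-V_{\s/2}g\|_X+\|g-V_{\s/2}g\|_{X_\s}+\Omega(g,\s)\le C\s^{-s}\|g^{(s)}\|_X,\qquad g\in X^s.
\end{equation}
Moreover, $\Omega(f,\s)\asymp\cK(f,\s)$ for $f\in X_\s$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure with finite absolute moments that annihilates polynomials of degree less than $s$. By Taylor's formula, at every point $x$,
\[
\Big|\int g(x-t/\s)\,d\mu(t)\Big|\le\s^{-s}(\psi_\s*|g^{(s)}|)(x),\qquad\psi(u)=\int_{|t|\ge|u|}|t|^{s-1}d|\mu|(t),
\]
and $\psi\in\mathcal R$. The operators $I-V_{\s/2}$, $(I-\dot A_h)^s$, and $(I-A_h)^r$ are of this form. Hence \eqref{conv} and Lemma~\ref{lemmz}(i) give \eqref{jack} and the inclusion $X^s\subset X_\s$.

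The operator $I-(I-A_h)^r$ is convolution with the $\s$-dilate of a bounded compactly supported kernel. By Lemma~\ref{lemmz}(i), the quantities $\|(I-A_h)^r(f-g)\|_{X_\s}$ and $\|f-g\|_{X_\s}$ therefore differ by at most $C\|f-g\|_X$. Together with \eqref{jack}, this yields $\Omega\le C\cK$, and also
\[
\|f-g\|_{X_\s}\le\|(I-A_h)^rf\|_{X_\s}+C\big(\|f-g\|_X+\s^{-s}\|g^{(s)}\|_X\big).
\]
Now $\cK\le C\Omega$ follows from \eqref{vin}.
\end{proof}

The smoothness of the samples is measured by their divided differences:
\[
D_\s(f):=\s^{-s}\Big\|\sum_k\big|[x_k,\dots,x_{k+s}]f\big|\,\chi_{[x_k,x_{k+1})}\Big\|_X .
\]
The construction in the next lemma is a classical one, going back to Favard; see de~Boor~\cite{dB}.

\begin{lemma}\label{lemint}
For each $f\in X_\s$ there is $g\in X^s$ with $g(x_k)=f(x_k)$ for all $k$ and
\[
\s^{-s}\|g^{(s)}\|_X\le CD_\s(f)\le C\cK(f,\s).
\]
\end{lemma}

\begin{proof}
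Let $p_k$ be the polynomial of degree less than $s$ that interpolates $f$ at $x_k,\dots,x_{k+s-1}$. Fix $b\in C^\infty[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On $[x_k,x_{k+1}]$ put
\[
g(x)=p_k(x)+b\Big(\frac{x-x_k}{x_{k+1}-x_k}\Big)\big(p_{k+1}(x)-p_k(x)\big).
\]
Then $g$ is smooth and interpolates $f$. Since
\[
p_{k+1}(x)-p_k(x)=(x_{k+s}-x_k)\,[x_k,\dots,x_{k+s}]f\,\prod_{i=1}^{s-1}(x-x_{k+i}),
\]
on this interval we have $|g^{(s)}|\le C|[x_k,\dots,x_{k+s}]f|$ and $|g|\le C\sum_{i=0}^s|f(x_{k+i})|$. This proves the first inequality, and $g\in X$ by Lemma~\ref{lemmz}(ii).

For $u\in X^s$, the same lemma gives $D_\s(f-u)\le C\|f-u\|_{X_\s}$. Also, $|[x_k,\dots,x_{k+s}]u|\le C\s\int_{x_k}^{x_{k+s}}|u^{(s)}|$, so that $D_\s(u)\le C\s^{-s}\|u^{(s)}\|_X$. The second inequality follows.
\end{proof}

\subsection{An identity for unions of grids}

\begin{lemma}\label{lemar}
There is an absolute constant $C$ with the following property. For every integer $d\ge2$ there exist $N\le\exp\exp(Cd)$ and trigonometric polynomials
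\[
P_q(t)=\sum_{|k|\le2q/d}c_{q,k}e^{2\pi ikt},\qquad d\le q\le N,
\]
such that
\begin{equation}\label{ident}
\sum_{q=d}^NP_q(t)\chi_{q^{-1}\Z}(t)=\chi_\Z(t),\qquad t\in\R.
\end{equation}
\end{lemma}

By duality, we must show that a function with no low frequencies on any of the grids vanishes at the origin. We estimate in two ways the dimension of a space spanned by its shifts and modulations. The upper estimate uses a count of leading monomials familiar from the theory of Gr\"obner bases and holonomic functions; cf.~\cite{Ze}.

\begin{proof}
\emph{Step 1: parameters and reduction.}
Let $S$ be the set of primes $p\le e^{2d}$, and let $\nu=\#S$. Since $\prod_{p\in S}(1-1/p)^{-1}\ge\sum_{j\le e^{2d}}1/j\ge2d$, we have
\begin{equation}\label{euler}
\prod_{p'\in S\setminus\{p\}}(1-1/p')\le1/d,\qquad p\in S.
\end{equation}
Let $L=\operatorname{lcm}(1,\dots,d)$. For an integer $J$ to be chosen in Step~4, put
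\[
n=L^J,\qquad H=n^{\nu+1},\qquad\ell=\lfloor\log_2H\rfloor+1,\qquad N=dH\prod_{p\in S}p^\ell,
\]
\[
B_0=\frac N{dH},\qquad B=n^\nu B_0=\frac N{dn}.
\]
Write $\Z_N=\Z/N\Z$ and $\omega=e^{2\pi i/N}$. Suppose that $f:\Z_N\to\mathbb C$ satisfies
\begin{equation}\label{gap}
\sum_{x\in m\Z_N}f(x)\omega^{kx}=0\quad\text{whenever}\quad m\mid N,\quad m\le H,\quad|k|\le\frac{2N}{dm}.
\end{equation}
We shall prove that $f(0)=0$. The functional $f\mapsto f(0)$ is then a linear combination of the functionals in \eqref{gap}. This is \eqref{ident} with $t=x/N$ and $q=N/m\ge d$, the remaining $P_q$ being zero.

For $m\mid N$, let $\mathcal N_m$ be the space of functions $g$ with $\sum_{x\in m\Z_N}g(x)\omega^{kx}=0$ for all $|k|\le N/(dm)$. Put $Zg(x)=\omega^xg(x)$ and $Tg(x)=g(x+1)$, so that $TZ=\omega ZT$. We use two facts.
\begin{itemize}
\item[(a)] If $m\mid N$, $m\le H$, $m\mid y$, and $0\le j\le N/(dm)$, then $Z^jT^yf\in\mathcal N_m$.
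\item[(b)] If $g\in\mathcal N_m$ has at most $N/(dm)$ nonzero values on $m\Z_N$, then $g=0$ on $m\Z_N$.
\end{itemize}
The first follows from \eqref{gap}, and the second from the invertibility of Vandermonde matrices. Let
\[
U_0=\operatorname{span}\{Z^jT^yf:\ 0\le j<B,\ 0\le y<n\}.
\]

\emph{Step 2: an upper bound for $\dim U_0$.}
For $p\in S$, put $N_p=\prod_{p'\in S\setminus\{p\}}(p')^\ell$, and let $Y_p$ be the intersection of all $\mathcal N_m$ with $m\mid N_p$, $m\le H$. We claim that a function $g\in Y_p$ vanishing on $\{x:\gcd(x,N_p)>H\}$ is zero.

Otherwise, let $m\le H$ be the largest value of $\gcd(x,N_p)$ on the support of $g$. By the choice of $\ell$, we have $mp'\mid N_p$ for each $p'\in S\setminus\{p\}$. By maximality, $g(mx')\ne0$ only if $x'$ is divisible by none of these primes. By \eqref{euler}, $g$ has at most $N/(dm)$ nonzero values on $m\Z_N$. It has at least one, which contradicts (b). The claim follows, and hence
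\[
\dim Y_p\le\sum_{m\mid N_p,\ m>H}\frac Nm\le(\ell+1)^\nu\frac NH=RB_0,\qquad R:=d(\ell+1)^\nu .
\]

The numbers $N_p$ have greatest common divisor $1$. Write $1=\sum_{p\in S}y_p$ with $N_p\mid y_p$, and set $T_p=T^{y_p}$, so that $T=\prod_pT_p$. By (a), for each $p$ the $(R+1)B_0$ functions
\[
Z^jT_p^af,\qquad0\le j<B_0,\quad0\le a\le R,
\]
belong to $Y_p$. They therefore satisfy a nontrivial linear relation.

Consider the monomials $Z^j\prod_pT_p^{a_p}$, indexed by vectors $(j,(a_p))$ of nonnegative integers. Order these vectors by the weight $j+(B/n)\sum_pa_p$, breaking ties lexicographically. The order is compatible with addition. Up to a nonzero scalar factor, multiplication of monomials adds their exponent vectors.

Suppose that $j\ge B_0$ and $a_p\ge R$ for some $p$. Then $(j,(a_p))$ dominates, coordinatewise, the leading exponent vector of the $p$th relation. Multiplying that relation on the left by a suitable monomial, we express $Z^j\prod_pT_p^{a_p}f$ through earlier monomials applied to $f$.

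Each generator $Z^jT^yf=Z^j\prod_pT_p^yf$ of $U_0$ has weight less than $(\nu+1)B$. By repeated reduction, $U_0$ lies in the span of the functions $Z^j\prod_pT_p^{a_p}f$ of weight less than $(\nu+1)B$ for which either $j<B_0$, or $a_p<R$ for all $p$. The weight restriction gives $j<(\nu+1)B$ and $a_p<(\nu+1)n$. Since $B_0n^\nu=B$, we obtain
\begin{equation}\label{upper}
\dim U_0\le\big((\nu+1)^\nu+(\nu+1)R^\nu\big)B .
\end{equation}

\emph{Step 3: a lower bound for $\dim U_0$.}
For $0\le i\le J$, let $\Gamma_i=L^i\Z_N$ and
\[
U_i=\operatorname{span}\{(Z^jT^yf)|_{\Gamma_i}:\ 0\le j<B,\ 0\le y<n,\ L^i\mid y\}.
\]
For $i<J$, let $W_i\subset U_i$ be spanned by those generators for which $L^{i+1}\mid y$. Restriction to $\Gamma_{i+1}$ maps $W_i$ onto $U_{i+1}$, and $T^{bL^i}W_i\subset U_i$ for $0\le b<L$. We show that
\begin{equation}\label{inter}
\bigcap_{b=0}^{L-1}T^{bL^i}W_i=\{0\}.
\end{equation}

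Let $g$ belong to this intersection, and put $N'=N/L^i$. If $1\le m\le d$, then $mL^i\mid L^{i+1}\mid n$. By (a), all elements of $W_i$ satisfy the equations defining $\mathcal N_{mL^i}$. Hence the sum of $g(x)\omega^{kx}$ over \emph{every} coset of $m\Gamma_i$ in $\Gamma_i$ vanishes when $|k|\le N'/(dm)$. The character $\omega^{N'x/m}$ is constant on these cosets, so
\[
\sum_{x\in\Gamma_i}g(x)\omega^{(k+lN'/m)x}=0,\qquad l\in\Z,\quad|k|\le\frac{N'}{dm}.
\]
By Dirichlet's approximation theorem, for every integer $K$ there are $1\le m\le d$ and $l\in\Z$ with $|K-lN'/m|\le N'/(dm)$. Thus all Fourier coefficients of $g$ on $\Gamma_i$ vanish, which proves \eqref{inter}.

Taking codimensions in \eqref{inter}, we find $\dim U_i\le L(\dim U_i-\dim W_i)$. Therefore
\[
\dim U_{i+1}\le\dim W_i\le(1-1/L)\dim U_i .
\]
Assume that $f(0)\ne0$. By (b) with $m=n$, the function $f$ has more than $B$ nonzero values on $\Gamma_J$. The functions $(Z^jf)|_{\Gamma_J}$, $0\le j<B$, are then independent. So $\dim U_J=B$ and
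\begin{equation}\label{lower}
\dim U_0\ge e^{J/L}B .
\end{equation}

\emph{Step 4: choice of $J$.}
Since $d\le L$ and $\ell\le(\nu+1)J\log_2L+1$, estimates \eqref{upper} and \eqref{lower} imply
\[
J/L\le C\nu^2\log(\nu LJ)
\]
with an absolute $C$. This is false for $J=C_1(\nu L)^3$, where $C_1$ is a sufficiently large absolute integer. For this $J$ we conclude that $f(0)=0$. Finally, $\nu\le e^{2d}$, and $L\le e^{Cd}$ by Chebyshev's estimate. Hence $\log N\le\log d+\log H+2d\nu\ell\le e^{Cd}$.
\end{proof}

\section{Main results for arbitrary nodes}

In this section, $G_\s f=\sum_kf(x_k)\vp_{k,\s}$ is any sampling operator from $X_\s$ to $X$. On $\T$, the sum runs over the nodes in one period. On $\R$, we assume that its symmetric partial sums converge in $\mathcal S'$ for each $f\in X_\s$; convergence in $X$, as in~\cite{K}, is sufficient. Whenever $\|f-G_\s f\|_{X_\s}$ occurs, the series is also assumed to converge at the nodes. No smoothness of $\vp_{k,\s}$ is required.

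\begin{theorem}\label{thgen}
The following statements hold.
\begin{itemize}
\item[(i)] If $G_\s$ satisfies \eqref{a1} and \eqref{a3}, then
\[
\Omega(f,\s)\asymp\|f-G_\s f\|_X+D_\s(f),\qquad f\in X_\s.
\]
\item[(ii)] Equivalence \eqref{old} holds for all $f\in X_\s$ if and only if $G_\s$ satisfies \eqref{a1}, \eqref{a3}, and
\begin{equation}\label{crit}
\|f-G_\s f\|_{X_\s}\asymp D_\s(f),\qquad f\in X_\s .
\end{equation}
\item[(iii)] For every $G_\s$ with at least two nodes, there is $f\in X_\s$ such that $\|f-G_\s f\|_X=0$ and $\Omega(f,\s)>0$.
\end{itemize}
\end{theorem}

Condition \eqref{crit} involves only the nodes and the matrix $(\vp_{k,\s}(x_j))_{j,k}$.

\begin{proof}
(i) For $g\in X^s$, apply \eqref{a3} to $V_{\s/2}g$ and \eqref{a1} to $g-V_{\s/2}g$. By \eqref{jack},
\begin{equation}\label{jackG}
\|g-G_\s g\|_X\le C\s^{-s}\|g^{(s)}\|_X .
\end{equation}
With \eqref{a1}, this gives the direct estimate of~\cite{K} in the form $\|f-G_\s f\|_X\le C\cK(f,\s)$. Also, $D_\s(f)\le C\cK(f,\s)$ by Lemma~\ref{lemint}.

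Conversely, let $g$ be the interpolant from that lemma. Then $\|f-g\|_{X_\s}=0$ and $G_\s g=G_\s f$. Hence
\[
\begin{split}
\cK(f,\s)&\le\|f-G_\s f\|_X+\|G_\s g-g\|_X+\s^{-s}\|g^{(s)}\|_X\\
&\le\|f-G_\s f\|_X+CD_\s(f).
\end{split}
\]
It remains to use Lemma~\ref{lemK}.

(ii) Sufficiency follows from (i). Suppose that \eqref{old} holds. Then $\|f-G_\s f\|_X\le C\cK(f,\s)$. This gives \eqref{a3}, and it gives \eqref{a1} when applied to functions vanishing off the nodes. For $f\in X_\s$, let $\widetilde f$ equal $f$ at the nodes and $G_\s f$ elsewhere. Then $\|\widetilde f-G_\s\widetilde f\|_X=0$. Applying \eqref{old} and (i) to $\widetilde f$, we get
\[
\|f-G_\s f\|_{X_\s}\asymp\Omega(\widetilde f,\s)\asymp D_\s(f).
\]

(iii) Choose $f\in X_\s$ with $D_\s(f)>0$. The function $\widetilde f$ has zero error, while $\Omega(\widetilde f,\s)\ge cD_\s(f)$ by Lemmas~\ref{lemK} and~\ref{lemint}.
\end{proof}

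\section{Main results for operators of convolution type}

From now on, $x_k=kh$, the set $\Sigma$ is closed under multiplication by positive integers, and
\begin{equation}\label{G}
G_\s f=\sum_{k\in\Z}f(kh)\phi^\s(\cdot-kh),
\end{equation}
with convergence as in Section~3. The kernels $\phi^\s$ for different $\s$ may be unrelated. On $\T$ we require $2\pi/h\in\N$. A finite sum with a periodic kernel is brought to the form \eqref{G} by restricting that kernel to one period.

Multiplying $\g$ and all $\s$ by the same factor less than $1$ changes neither the operators nor the modulus, and preserves \eqref{a1}, \eqref{a3}, and \eqref{a4}. We may therefore assume that $0<\g\le\pi$. In each statement, $f$ is any function belonging to $X_\tau$ for all parameters $\tau$ that occur there.

The step function of $f$ for the parameter $\s$ is at most $2q$ times the average $A_{2h}$ of its step function for the parameter $q\s$. Consequently,
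\begin{equation}\label{refine}
\|f\|_{X_\s}\le Cq\|f\|_{X_{q\s}},\qquad\cK(f,\s)\le Cq^s\cK(f,q\s),\qquad q\in\N,
\end{equation}
with $C$ independent of $q$.

\subsection{A lower Marcinkiewicz--Zygmund inequality}

\begin{theorem}\label{thMZ}
Let the operators \eqref{G} satisfy \eqref{a3}. Then there is $N\le\exp\exp(C_0/\g)$, where $C_0$ depends only on $X$, $s$, and $K_3$, such that
\[
\|f\|_{X_\s}\le C\sum_{q=1}^N\|G_{q\s}f\|_X .
\]
\end{theorem}

The proof uses two lemmas. The first shows that $G_\s f$ controls the low frequencies of the samples. The second recovers the other frequencies from finer grids. For $\kappa\in\mathcal S$, put
\[
\kappa\star_\s f:=h\sum_{k\in\Z}f(kh)\kappa(\cdot-kh).
\]
By Lemma~\ref{lemmz}(ii), this function belongs to $X_\s$. Its spectrum is contained in that of $\kappa$.

\begin{lemma}\label{lemlow}
Under \eqref{a3}, there is $\delta\in(0,1/4]$, depending only on $X$, $s$, and $K_3$, such that
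\[
\|\kappa\star_\s f\|_X\le2\|\kappa*G_\s f\|_X
\]
for every $\kappa\in\mathcal S$ with spectrum in $[-\delta\s,\delta\s]$.
\end{lemma}

\begin{proof}
Put $u=\kappa\star_\s f$ and $w=v_{\delta\s}*\phi^\s$. For every $g\in X_\s$ and every $x$,
\[
V_{\delta\s}G_\s g(x)=\sum_jg(jh)w(x-jh).
\]
This series converges absolutely. On $\R$ the reason is that the arguments of the numbers $g(jh)$ can be changed freely within $X_\s$; on $\T$ we have $w\in\mathcal S$.

Since $3\delta\s<2\pi/h$, Poisson's formula gives $h\sum_j\kappa(jh)v_{\delta\s}(\cdot-jh)=\kappa$ in $\mathcal S$. Therefore
\[
\begin{split}
V_{\delta\s}G_\s u(x)&=\sum_kf(kh)\,h\sum_j\kappa((j-k)h)w(x-jh)\\
&=\sum_kf(kh)(\kappa*\phi^\s)(x-kh)=(\kappa*G_\s f)(x).
\end{split}
\]
The order of summation may be changed because $h\sum_k|f(kh)||\kappa(\cdot-kh)|$ belongs to $X_\s$. It follows that
\[
u=V_{\delta\s}(u-G_\s u)+\kappa*G_\s f .
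\]
By \eqref{conv}, \eqref{a3}, and \eqref{ber}, the first term on the right has norm at most $C_{X,s}K_3\delta^s\|u\|_X$. Choose $\delta$ so that this is at most $\frac12\|u\|_X$.
\end{proof}

\begin{lemma}\label{lemhigh}
Under \eqref{a3}, there is $N$, bounded as in Theorem~\ref{thMZ}, such that for every $a\in(0,1/8]$,
\[
\|f-v_{a\s}\star_\s f\|_{X_\s}\le C_a\sum_{q=1}^NE_{a\s}(G_{q\s}f)_X .
\]
\end{lemma}

\begin{proof}
Take $N$ and $P_q$ from Lemma~\ref{lemar} with $d=\lceil6\pi/(\delta\g)\rceil$. Define
\[
\theta(t)=\frac{\sin\pi t}{\pi t}\,\frac{v(t/2)}{v(0)}-v_{a\g}(t),\qquad
\kappa^q(x)=\frac qh\,P_q\Big(\frac xh\Big)\theta\Big(\frac xh\Big).
\]
The first term of $\theta$ equals $1$ at $0$ and vanishes at the other integers. By \eqref{ident}, for $x\in h\Z$,
\begin{equation}\label{recon}
\begin{split}
f(x)-(v_{a\s}\star_\s f)(x)&=\sum_{t\in\Z}f(x-th)\theta(t)\\
&=\sum_{q=d}^N\ \sum_{t\in q^{-1}\Z}f(x-th)P_q(t)\theta(t)
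=\sum_{q=d}^N(\kappa^q\star_{q\s}f)(x).
\end{split}
\end{equation}
These series converge absolutely, since the samples grow at most polynomially.

The Fourier transform of the first term of $\theta$ equals $1$ on $[-2,2]$ and is supported in $[-\pi-1,\pi+1]$. Hence $\widehat\theta$ is supported in the latter interval and vanishes near $[-a\g,a\g]+2\pi\Z$. It follows that $\widehat{\kappa^q}$ vanishes near $[-a\s,a\s]$, so convolution with $\kappa^q$ annihilates $\cB_X^{a\s}$. Moreover, since $q\ge d$, on the spectrum of $\kappa^q$ we have
\[
|\xi|\le\frac{4\pi q/d+\pi+1}{h}\le\frac{6\pi q}{dh}\le\delta q\s .
\]
We now apply Lemma~\ref{lemmz}(iii), Lemma~\ref{lemlow} with the parameter $q\s$, and \eqref{conv}:
\[
\|\kappa^q\star_{q\s}f\|_{X_\s}\le C\|\kappa^q\star_{q\s}f\|_X\le2C\|\kappa^q*G_{q\s}f\|_X\le C_aE_{a\s}(G_{q\s}f)_X .
\]
Together with \eqref{recon}, this proves the lemma.
\end{proof}

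\begin{proof}[Proof of Theorem~\ref{thMZ}]
Use Lemma~\ref{lemhigh} with $a=\delta/2$. By Lemmas~\ref{lemmz}(iii) and~\ref{lemlow}, we also have $\|v_{a\s}\star_\s f\|_{X_\s}\le C\|G_\s f\|_X$. Add the two estimates.
\end{proof}

\begin{corollary}\label{corconv}
If the operators \eqref{G} satisfy \eqref{a1} and \eqref{a3}, then
\[
\Omega(f,\s)\le C\Big(\|(I-\dot A_h)^sf\|_X+\sum_{q=1}^N\|f-G_{q\s}f\|_X\Big).
\]
In particular, if $\bigcup_\tau\cB_X^\tau$ is dense in $X$, then, as $\s\to\infty$,
\[
\|f-G_\s f\|_X\to0\iff\|(I-A_h)^rf\|_{X_\s}\to0 .
\]
\end{corollary}

\begin{proof}
For $g\in X^s$, Theorem~\ref{thMZ} and \eqref{jackG} give
\[
\|f-g\|_{X_\s}\le C\Big(\sum_{q=1}^N\|f-G_{q\s}f\|_X+\|f-g\|_X+\s^{-s}\|g^{(s)}\|_X\Big).
\]
The inequality now follows from \eqref{vin} and Lemma~\ref{lemK}. Under the density assumption, both sides of \eqref{vin} tend to zero. This and the direct estimate yield the criterion.
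\end{proof}

For operators of convolution type, this removes \eqref{a2} from the convergence criterion \cite[Corollary~4.1(i)]{K}.

\subsection{Strong converse inequalities}
In place of band-limitedness, we use the following condition: there are numbers $\varepsilon_\lambda\to0$ as $\lambda\to\infty$ such that
\begin{equation}\tag{$A_5$}\label{a5}
E_{\lambda\s}(G_\s g)_X\le\varepsilon_\lambda(\lambda\s)^{-s}\|g^{(s)}\|_X,\qquad g\in X^s,\quad\s\in\Sigma,
\end{equation}
for all sufficiently large $\lambda\in\N$. It is trivially satisfied if $G_\s$ takes values in $\cB_X^{\lambda_0\s}$ for a fixed $\lambda_0$. Compactly supported kernels are treated in Example~\ref{ex2}.

\begin{theorem}\label{thmain}
Let the operators \eqref{G} satisfy \eqref{a1}, \eqref{a3}, and \eqref{a4}.
\begin{itemize}
\item[(i)] There is $M_0\in\N$ such that
\[
\Omega(f,\s)\le C\Big(E_{\s/2}(f)_X+\sum_{q=1}^{M_0}\|f-G_{q\s}f\|_X\Big).
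\]
\item[(ii)] If \eqref{a5} also holds, then there is $M\in\N$ such that
\[
\Omega(f,\s)\le C\sum_{q=1}^{M}\|f-G_{q\s}f\|_X .
\]
\item[(iii)] If $G_\s$ takes values in $\cB_X^{\lambda_0\s}$ for a fixed $\lambda_0\in\N$, then {\rm(ii)} holds with $M\le\exp\exp(C_0/\g)$, where $C_0$ depends only on $X$, $s$, $K_3$, $K_4$, and $\lambda_0$.
\end{itemize}
The numbers $M_0$, $M$, and $C$ do not depend on $f$ or $\s$.
\end{theorem}

The proof combines Lemma~\ref{lemhigh} with a comparison of two scales in the manner of~\cite{DI}.

\begin{proof}
(i) Let $m\ge4$ be the least integer with $K_3m^{-s}\le K_4/2$. Put $M_0=mN$, and denote by $\mathcal E$ the expression in parentheses in (i). Set
\[
u=v_{\s/2}\star_{m\s}f\in\cB_X^\s .
\]
Apply Lemma~\ref{lemhigh} with the parameter $m\s$ and $a=1/(2m)$. Since
\[
E_{\s/2}(G_{qm\s}f)_X\le E_{\s/2}(f)_X+\|f-G_{qm\s}f\|_X,
\]
we get $\|f-u\|_{X_{m\s}}\le C\mathcal E$. By \eqref{refine}, also $\|f-u\|_{X_\s}\le C\mathcal E$. Thus \eqref{a1} gives
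\begin{equation}\label{two}
\|f-G_\tau u\|_X\le\|f-G_\tau f\|_X+K_1\|f-u\|_{X_\tau}\le C\mathcal E,\qquad\tau\in\{\s,m\s\}.
\end{equation}
In particular, $\|G_\s u-G_{m\s}u\|_X\le C\mathcal E$. Using \eqref{a4} for $G_\s$ and \eqref{a3} for $G_{m\s}$, we obtain
\[
\begin{split}
K_4\s^{-s}\|u^{(s)}\|_X&\le\|u-G_\s u\|_X\le\|u-G_{m\s}u\|_X+C\mathcal E\\
&\le K_3m^{-s}\s^{-s}\|u^{(s)}\|_X+C\mathcal E .
\end{split}
\]
Hence $\s^{-s}\|u^{(s)}\|_X\le C\mathcal E$. By \eqref{two} and \eqref{a3}, it follows that $\|f-u\|_X\le C\mathcal E$. All three terms in the definition of $\cK(f,\s)$ are now estimated for $g=u$, and Lemma~\ref{lemK} proves (i).

(ii) Apply \eqref{a5} to the interpolant $g$ of Lemma~\ref{lemint}. Since $G_\s g=G_\s f$,
\[
E_{\lambda\s}(f)_X\le\|f-G_\s f\|_X+C\varepsilon_\lambda\lambda^{-s}\cK(f,\s).
\]
By \eqref{refine} and part (i) with the parameter $2\lambda\s$,
\[
\cK(f,\s)\le C\lambda^s\cK(f,2\lambda\s)\le C\varepsilon_\lambda\cK(f,\s)+C\lambda^s\sum_{q=1}^{2\lambda M_0}\|f-G_{q\s}f\|_X,
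\]
where $C$ does not depend on $\lambda$. Choose $\lambda$ with $C\varepsilon_\lambda\le1/2$ and put $M=2\lambda M_0$.

(iii) In the preceding argument we can take $\lambda=\lambda_0$ and $\varepsilon_\lambda=0$. This gives $M=2\lambda_0mN$.
\end{proof}

Combining part (ii) with the direct estimate, we obtain the following characterization.

\begin{corollary}\label{corsup}
Under the assumptions of Theorem~\ref{thmain}{\rm(ii)}, equivalence \eqref{sup} holds for all $f\in\bigcap_{\tau\in\Sigma}X_\tau$, the suprema being taken over $\Sigma$. In particular, for every $\alpha\in(0,s]$,
\[
\|f-G_\s f\|_X=\mathcal O(\s^{-\alpha})\iff\Omega(f,\s)=\mathcal O(\s^{-\alpha}).
\]
\end{corollary}

\subsection{Sharpness}
We first show that the doubly exponential bounds in Theorems~\ref{thMZ} and~\ref{thmain}(iii) are of the right form.

\begin{proposition}\label{prsharp}
Let $X$ be a lattice on $\R$, and let the operators \eqref{G} take values in $\cB_X^{\lambda_0\s}$. Put $b=\lambda_0\g$. Suppose that, for some $\s$, one of \eqref{MZ} and \eqref{new} holds with the sum taken over a finite set $Q\subset\N$. If $b\le c$, then
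\[
\#Q\ge\exp(c/b),\qquad\max Q\ge\exp\exp(c/b),
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
We may add $1$ to $Q$ and assume $b<\pi$. Put $n=\min(\#Q,\log_2\max Q)$. We seek a function $F$ on $\Lambda=\bigcup_{q\in Q}q^{-1}\Z$ with $F(0)=1$, $F(t+1)=-F(t)$, and
\begin{equation}\label{sys}
\sum_{k=0}^{q-1}F(k/q)e^{-\pi ilk/q}=0\quad\text{for }q\in Q\text{ and odd }l\text{ with }|l|\le bq/\pi .
\end{equation}
We define $F$ on the grids in increasing order of $q$. There is no equation for $q=1$, and there are at most $bq$ equations for each other $q$.

Fix $q>1$ in $Q$. For each smaller $q'\in Q$, choose a prime divisor of $q/\gcd(q,q')$. This produces a set $S_q$ of at most $n$ prime divisors of $q$. If $k$ is divisible by none of them, then $k/q$ belongs to no earlier grid. By Mertens' estimate, the number of such $k\in\{0,\dots,q-1\}$ is
\[
q\prod_{p\in S_q}(1-1/p)\ge\frac{c_1q}{\log(n+2)}.
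\]
Suppose that $\log(n+2)\le c_1/b$. Then at each step there are at least as many free values as equations. Up to nonzero column factors, the matrix of the system is a Vandermonde matrix, so \eqref{sys} can be solved.

On $q^{-1}\Z$, the function $F$ is a linear combination of the exponentials $e^{\pi ilt}$ with odd $l$ and $bq/\pi<|l|\le q$. Put $f(x)=F(x/h)v(\varepsilon x)$ on $h\Lambda$, and $f=0$ elsewhere. This function decays rapidly, so it belongs to every $X_\tau$. For small $\varepsilon>0$ and all $q\in Q$, the spectrum of the measure $\sum_kf(kh/q)\delta_{kh/q}$ is disjoint from
\[
[-bq/h,bq/h]=[-\lambda_0q\s,\lambda_0q\s].
\]
Hence $G_{q\s}f=0$ for $q\in Q$. On the other hand, $f=0$ almost everywhere and $\Omega(f,\s)=\|f\|_{X_\s}>0$. Both inequalities fail for this $f$. Therefore $\log(n+2)>c_1/b$, which proves the proposition.
\end{proof}

Next we show that the condition on $\Sigma$ cannot be omitted. Consider the periodic operators
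\[
Q_n^\rho f(x)=\frac1{2n+1}\sum_{k=0}^{2n}f(t_k)\sum_{|j|\le n}\rho\Big(\frac jn\Big)e^{ij(x-t_k)},\qquad t_k=\frac{2\pi k}{2n+1}.
\]
For the Bochner--Riesz multiplier $\rho$, they satisfy all the hypotheses of \eqref{old}; see \cite[Example~3.2]{K}.

\begin{proposition}\label{prodd}
If $\rho(1)=0$, then there is a bounded function $f$ on $\T$ such that, for all $n\in\N$,
\[
\|f-Q_n^\rho f\|_X=0\quad\text{and}\quad\Omega(f,n)=\|1\|_X,
\]
where the modulus is taken with respect to the nodes $t_k$.
\end{proposition}

\begin{proof}
For $t=2\pi k/(2n+1)$ with $k\in\Z$ and $n\in\N$, put
\[
f(t)=e^{int}=(-1)^ke^{-it/2},
\]
and put $f=0$ elsewhere. The definition is consistent, because a fraction with odd denominator determines the parity of its numerator. The function $f$ is $2\pi$-periodic, vanishes almost everywhere, and has modulus $1$ at every node. Finally, $Q_n^\rho f(x)=\rho(1)e^{inx}=0$.
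\end{proof}

\subsection{Examples}

\begin{example}\label{ex1}
Let $\widehat W(\xi)=\rho(\xi)=(1-\xi^2)_+^\beta$ with $\beta>0$, and let $0<\g\le\pi/2$. On $\R$ or $\T$, consider the Bochner--Riesz sampling operators
\[
G_\s f=h\sum_{k\in\Z}f(kh)W_{2\s}(\cdot-kh).
\]
They take values in $\cB_X^{2\s}$. Since $|W(x)|\le C(1+|x|)^{-1-\beta}$, Lemma~\ref{lemmz}(ii) gives \eqref{a1}. For $g\in\cB_X^\s$, Poisson's formula gives $G_\s g=W_{2\s}*g$, because $2\pi/h\ge4\s$. The function $(1-\rho(\xi/2))/\xi^2$ and its reciprocal agree near $[-1,1]$ with smooth compactly supported functions. By \eqref{conv}, conditions \eqref{a3} and \eqref{a4} hold with $s=2$ and constants independent of $\g$.

Thus Theorem~\ref{thmain} applies for every $X$ satisfying Assumption~A. For $X=L_p(\R)$, $1\le p<\infty$, it reads
\[
\omega_2(f,h)_{L_p}+\Big(h\sum_{k\in\Z}|f(kh)-A_hf(kh)|^p\Big)^{1/p}\le C\sum_{q=1}^M\|f-G_{q\s}f\|_{L_p}.
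\]
By Proposition~\ref{prsharp}, the least such $M$ satisfies $\log\log M\asymp1/\g$ as $\g\to0$. On $\T$, the contrast with Proposition~\ref{prodd} comes from admitting grids with an even number of nodes.

The theorem also covers the Fej\'er sampling operators on $\R$, with $s=1$, when the Hilbert transform is bounded on $X$. Its hypotheses are verified in \cite[Example~4.2]{K}.
\end{example}

\begin{example}\label{ex2}
Let $G_\s f(x)=\sum_kf(kh)\vp(x/h-k)$, where $\vp$ is continuous and compactly supported. Suppose that $\sum_kp(k)\vp(t-k)=p(t)$ for all polynomials $p$ of degree less than $s$, but not for $p(t)=t^s$. Then the $1$-periodic function $\mu(t)=\sum_k(k-t)^s\vp(t-k)$ is not identically zero.

Condition \eqref{a1} follows from Lemma~\ref{lemmz}(ii). Taylor's formula gives
\[
\begin{gathered}
|G_\s g-g|\le Ch^sA_{Ch}|g^{(s)}|,\\
\Big|G_\s g-g-\frac{h^s}{s!}\,\mu(\cdot/h)g^{(s)}\Big|\le Ch^{s+1}A_{Ch}|g^{(s+1)}| .
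\end{gathered}
\]
The first estimate proves \eqref{a3}. We also have
\[
\|\mu\|_{L_1[0,1]}\,|g^{(s)}|\le A_h\big|\mu(\cdot/h)g^{(s)}\big|+ChA_h|g^{(s+1)}| .
\]
With the second estimate and \eqref{ber}, this yields
\[
\|g-G_\s g\|_X\ge(c-C\g)h^s\|g^{(s)}\|_X,\qquad g\in\cB_X^\s,
\]
where $c$ and $C$ do not depend on $\g$. The operator depends only on $h$, so we are free to take $\g$ small. Then \eqref{a4} holds.

If $\vp^{(s)}$ is Lipschitz, then subtracting the Taylor polynomial of $g$ of degree $s-1$ gives
\[
|(G_\s g)^{(s+1)}|\le Ch^{-1}A_{Ch}|g^{(s)}|\quad\text{a.e.}
\]
By \eqref{jack} with $s+1$ in place of $s$, condition \eqref{a5} holds with $\varepsilon_\lambda=C/\lambda$. Hence \eqref{new} and \eqref{sup} hold for every such kernel. This includes the centered B-splines of order at least $4$, with $s=2$.

Condition \eqref{a5} cannot be deleted from Theorem~\ref{thmain}(ii). The kernel $\vp(t)=(1-|t|)_+$ satisfies \eqref{a1}, \eqref{a3}, and \eqref{a4} with $s=2$, yet on $\R$ the function $\vp(\cdot/h)$ is fixed by every $G_{q\s}$.
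\end{example}

\begin{example}\label{ex3}
Let $\vp$ in Example~\ref{ex2} be the centered B-spline of order at least $3$, and let $s=2$. Then
\[
1-\sum_k\vp(k)e^{ik\xi}=\sum_k\vp(k)(1-\cos k\xi)=(1-\cos\xi)w(\xi),
\]
where $w$ is a trigonometric polynomial with $w\ge2\vp(1)>0$. The Fourier coefficients of $w$ and $1/w$ decay exponentially. Thus the samples of $f-G_\s f$ and the second differences of the samples of $f$ are obtained from each other by convolution with exponentially decaying sequences. Lemma~\ref{lemmz}(ii) gives \eqref{crit}.

By Theorem~\ref{thgen}(ii), equivalence \eqref{old} holds for these operators, although they are not band-limited. For bounded continuous $f$ on $\R$ and $X=L_\infty$, it becomes
\[
\|f-G_\s f\|_{L_\infty}\asymp\omega_2(f,h)_{L_\infty}.
\]
For these kernels, one term is therefore enough in the two-term inequality of~\cite{AD}.
\end{example}

\end{document}
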